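\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\title{Nearly tight bounds for intersecting $k$-graphs\\
with covering number $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Write $m(k)$ for the largest number of edges in an intersecting $k$-graph
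whose covering number is $k$. We prove that for an absolute constant $C$
and all large $k$,
\[
 k^k\exp\bigl(-C\sqrt k\,(\log\log k)^{9/2}\bigr)\le m(k)\le
 k^k\exp\bigl(-\tfrac1{100}\sqrt{k\log\log k}\bigr).
\]
The first inequality improves the bound $k^k\exp(-O(\sqrt{k\log k}))$ of
Frankl, Wang, Yang and Zhang, and the second improves the upper bound of
Zakharov. Hence $m(k)=k^k\exp\bigl(-\sqrt k\,(\log\log k)^{\Theta(1)}\bigr)$.
\end{abstract}

\section{Introduction}
A \emph{$k$-graph} is a family of $k$-element sets, called edges. It is
\emph{intersecting} if no two edges are disjoint. A \emph{cover} of a
family $\F$ is a set that meets every edge, and the \emph{covering number}
$\tau(\F)$ is the least size of a cover. An intersecting $k$-graph is
covered by each of its edges, so its covering number is at most $k$. We put
$\F(S)=\{F\setminus S:S\subseteq F\in\F\}$ and $[n]=\{1,\ldots,n\}$.
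Logarithms are to the base $e$ unless a base is shown.

The subject starts with the branching argument of Erd\H{o}s and Lov\'asz
(see also \cite[Section~1]{FWYZ}).

\begin{theorem}[Erd\H{o}s--Lov\'asz \cite{EL}]\label{thm:EL}
If $\F$ is an intersecting $k$-graph with $\tau(\F)=k$, then
$|\F(S)|\le k^{k-|S|}$ for every set $S$. In particular, $|\F|\le k^k$.
\end{theorem}

Thus the following maximum exists:
\[
 m(k)=\max\{|\F|:\F\text{ is an intersecting $k$-graph, }\tau(\F)=k\}.
\]
Erd\H{o}s and Lov\'asz showed that $m(k)\ge\lfloor(e-1)k!\rfloor$, and
Frankl, Ota and Tokushige~\cite{FOT} raised this to about $(k/2)^k$. In the
other direction, after work of Tuza~\cite{T}, Arman and Retter~\cite{AR} and
Frankl~\cite{Fr}, Zakharov~\cite{Z} obtained
$m(k)\le k^k\exp(-k^{1/2+o(1)})$. The exponent $1/2$ was recently shown to
be correct.

\begin{theorem}[Frankl--Wang--Yang--Zhang \cite{FWYZ}]
If $\log k\ge32$, then $m(k)\ge k^k\exp(-50\sqrt{k\log k})$.
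\end{theorem}

The same authors remark that their construction and Zakharov's proof can be
optimized to give, for large $k$,
\begin{equation}\label{eq:old}
 k^k\exp\bigl(-10\sqrt{k\log k}\bigr)\le m(k)\le k^k\exp\bigl(-\sqrt k/5\bigr).
\end{equation}
To our knowledge these are the best bounds so far. We show that neither
exponent in \eqref{eq:old} has the right order of magnitude.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that, for all large $k$,
\[
 m(k)\ge k^k\exp\bigl(-C\sqrt k\,(\log\log k)^{9/2}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:upper}
For all large $k$,
\[
 m(k)\le k^k\exp\bigl(-\tfrac1{100}\sqrt{k\log\log k}\bigr).
\]
\end{theorem}

Consequently $\log(k^k/m(k))=\sqrt k\,(\log\log k)^{\Theta(1)}$.

Both proofs deal with $k$-graphs in which every edge consists of a large
\emph{block} and a remainder, its \emph{tail}, where different blocks are
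disjoint. The construction in \cite{FWYZ} also has this shape. Our lower
bound comes from the next theorem.

\begin{theorem}\label{thm:blocks}
For all large $k$ there are pairwise disjoint sets $B_1,\ldots,B_k$ of size
at most $k$ with
\[
 |B_1|\cdots|B_k|\ge k^k\exp\bigl(-O(\sqrt k\,(\log\log k)^{9/2})\bigr),
\]
and an intersecting $k$-graph $\G$ with $\tau(\G)=k$ in which every edge
contains some $B_j$.
\end{theorem}

The upper bound rests on the fact that this shape cannot be avoided. The
following statement refines Zakharov's decomposition \cite{Z} into clusters
with large cores; the new point is that the blocks are disjoint.

\begin{theorem}\label{thm:structure}
Let $1\le\ell\le k/1000$ be an integer, and let $\F$ be an intersecting
$k$-graph with $\tau(\F)=k$ and $|\F|>k^ke^{-\ell/2}$. Then there are a
subfamily $\A\subseteq\F$ with $\tau(\A)>k/2$ and at most $2k$ pairwise
disjoint sets of size at least $k-6\ell$ such that every edge of $\A$
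contains one of these sets.
\end{theorem}

From now on $k$ is large and $L=\log\log k$. Implied constants are absolute,
and w.h.p.\ means with probability $1-o(1)$. We freely use the
Chernoff--Hoeffding bounds, for sampling with or without replacement
\cite{Hoeffding}.

\section{The construction}

Section~\ref{sec:deduction} derives Theorem~\ref{thm:lower} from
Theorem~\ref{thm:blocks}, whose proof fills the rest of this section. The
main task is to find short tails that can avoid a prescribed set of $k$
vertices and still almost always intersect one another. This is done in
Section~\ref{sec:tails}, using the hypergraph of Section~\ref{sec:aux} and
the finite geometry of Section~\ref{sec:flats}. In Section~\ref{sec:labels}
we distribute the tails among $k$ labels. In Section~\ref{sec:G} we add the
blocks, and repair each missing intersection by letting one edge meet the
block of the other. Section~\ref{sec:tau} shows that $\tau(\G)=k$.

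\subsection{Proof of Theorem~\ref{thm:lower} assuming Theorem~\ref{thm:blocks}}
\label{sec:deduction}

Fix $x_1\in B_1$ and add to $\G$ all sets $\{x_1,x_2,\ldots,x_k\}$ with
$x_j\in B_j$ for $j\ge2$. These sets share $x_1$, and they meet every edge
of $\G$. The resulting $k$-graph is intersecting, has covering number $k$,
and has at least $|B_1|\cdots|B_k|/k$ edges. \qed

\subsection{An auxiliary hypergraph}\label{sec:aux}

We need three known facts. In (a) and (b), $\theta$ is uniform in the cube
$[-\frac12,\frac12]^N$, and distances are Euclidean.
\begin{enumerate}
\item[(a)] For every unit vector $v$, the density of
$\langle\theta,v\rangle$ is at most $\sqrt2$ (Ball~\cite{Ball}).
\item[(b)] If a closed subset $\Omega$ of the cube has volume at least $1/2$,
then $\Pr(\operatorname{dist}(\theta,\Omega)>\rho)\le e^{-\pi\rho^2}$ for
$\rho\ge0$ \cite[Chapter~2]{Ledoux}. Hence
$\E\exp(\operatorname{dist}(\theta,\Omega)^2)\le1+\frac1{\pi-1}<2$.
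\item[(c)] For all integers $u,d\ge1$ there are $\nu=O(ud)$ and unit vectors
$v_x\in\mathbb R^\nu$, $x\in\{0,1\}^d$, such that
$\sum_{x\in I}\langle\xi,v_x\rangle^2\le2|\xi|^2$ whenever $|I|\le u$ and
$\xi\in\mathbb R^\nu$. This is the restricted isometry property of random
sign matrices \cite{BDDW}; if $2^d=O(ud)$, an orthonormal system will do.
\end{enumerate}

The next hypergraph keeps an efficient near-cover after any deletion of
moderate size. Its proof uses the observation that a short shift has a large
inner product with only a few of many nearly orthogonal vectors. We borrow
this idea from the Ruzsa--Szemer\'edi graphs of Fischer et al.~\cite{FLNRRS}.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $C_0$ with the following property. Let
$\mu\ge2$ and $d,a\ge1$ be integers such that $d=1$ or
$\log a\ge C_0\mu^4d\log(\mu d)$. Then there is a multiset $\Y$ of at most
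$2^{\mu+2}a$ subsets of $\{0,1\}^d$ such that
\begin{enumerate}
\item[(i)] every point lies in $O(\mu a)$ members of $\Y$;
\item[(ii)] if $wa$ members are deleted, where $0\le w\le2^{\mu-1}$ is real,
then at most $1+4w$ of the remaining members cover all but at most
$16\mu^2w$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a$ copies of the whole set into $\Y$. This gives (ii) for $w<1$, and it
settles the case $d=1$. For $d\ge2$, take the vectors of (c) with
$u=5\mu^3$.

For each $i\in[\mu]$, view the points of $[-\frac12,\frac12]^{i\nu}$ as
tuples $\theta=(\theta_1,\ldots,\theta_i)$ of vectors in $\mathbb R^\nu$. Cut
this cube into closed cells of side $1/(\mu\nu)$. There are
$(\mu\nu)^{i\nu}\le a$ cells if $C_0$ is large. To each cell assign the set
\[
 \{x:\text{some $\theta$ in the cell has }
 \langle\theta_j,v_x\rangle\ge-1/\mu\text{ for all }j\in[i]\}.
\]
Add these sets to $\Y$ with equal multiplicities, so that between $2^ia$ and
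$2^{i+1}a$ members are added. Within a cell, $\langle\theta_j,v_x\rangle$
varies by at most $1/\mu$. By (a), the proportion of cells whose set
contains a given $x$ is therefore at most
$(\frac12+2\sqrt2/\mu)^i=O(2^{-i})$. This proves (i).

For $w\ge1$ choose $i$ with $2w\le2^i<4w$. The cells with an undeleted
member form a set $\Omega$ of volume at least $1/2$. For $e\in\{\pm1\}^i$
write $e\theta=(e_1\theta_1,\ldots,e_i\theta_i)$ and
$\rho_e=\operatorname{dist}(e\theta,\Omega)$. By (b) we can fix $\theta$ with
$\sum_e\exp(\rho_e^2)\le2^{i+1}$. Then $\rho_e^2\le2\mu$ for all $e$, and
$\sum_e\rho_e^2\le8w$. Let $e\theta+\xi^e$ be a point of $\Omega$ nearest to
$e\theta$, and select an undeleted member whose cell contains this point.

For each $x$ there is an $e$ with $\langle e_j\theta_j,v_x\rangle\ge0$ for
all $j$. If $x$ is not covered by the selected members, then
$\sum_j\langle\xi^e_j,v_x\rangle^2>\mu^{-2}$. For fixed $e$, any set $I$ of
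at most $u$ points with this property has
$|I|\le2\mu^2\rho_e^2<u$, by (c). So there are at most $2\mu^2\rho_e^2$
such points. Summing over $e$ proves (ii).
\end{proof}

\subsection{Two families of flats}\label{sec:flats}

Set $n=\lceil\log k/(20L)\rceil$. For large $x$ there is a prime in
$[x,x+x^{2/3}]$ \cite{Ingham}. Hence there is a prime $Q=n^{10+o(1)}$ with
\begin{equation}\label{eq:q}
 q:=Q^n=(1+o(1))\sqrt k\,L^{-5/2}.
\end{equation}
Let $\sigma=\lfloor\log_2n\rfloor$, $n_0=\lfloor n/20\rfloor$ and
$M=\sigma n_0$. Then
\begin{equation}\label{eq:sizes}
 Q^{n_0}=k^{1/40+o(1)},\qquad 2^M=k^{1/400+o(1)}.
\end{equation}
A \emph{word} is a binary string of length at most $M$, possibly empty. We
write $\alpha\preceq\beta$ if $\alpha$ is a prefix of $\beta$, allowing
equality.

Any $2n$ of the vectors $(1,x,\ldots,x^{2n-1})$, $x\in\mathbb F_Q$, form a
basis of $\mathbb F_Q^{2n}$. Among these vectors choose $2n$ disjoint
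\emph{palettes} of size at least $Q/(3n)$, and give $n$ palettes to each of
two \emph{sides}, $0$ and $1$. The following objects are defined separately
for each side; we do not show the side in the notation. For $i\in[n_0]$,
assign to every word of length $i\sigma$ a vector from the $i$th palette.
Let $H_\beta$ be the span of the vectors assigned to the prefixes of
$\beta$. Take one vector from each of the other $n-n_0$ palettes, and let
$H_*$ be their span.

\begin{lemma}\label{lem:hyperplane}
The vectors can be assigned so that every hyperplane of $\mathbb F_Q^{2n}$
contains $H_\beta$ for at most $4n^2$ words $\beta$.
\end{lemma}

\begin{proof}
Assign them independently and uniformly. The words whose length is divisible
by $\sigma$ form a rooted tree with at most $n$ children per vertex. Those
with $H_\beta$ in a given hyperplane through the origin form a subtree
containing the root. There are at most
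$\binom{n(4n+1)}{4n}\le(2en)^{4n}$ such subtrees with $4n+1$ vertices, and
each assigned vector lies in the hyperplane with probability at most
$6n^2/Q$. Since $Q^{2n}(12en^3/Q)^{4n}=o(1)$, w.h.p.\ the subtree of every
hyperplane has at most $4n$ vertices. Each vertex accounts for at most
$2^\sigma\le n$ words.
\end{proof}

Fix such an assignment. For $f:\mathbb F_Q^{2n}\to\mathbb R$, let $\bar f$
be its mean, and let $\Pi_\beta f$ be obtained by averaging $f$ over each
coset of $H_\beta$. The projection $\Pi_\beta$ keeps the characters that are
trivial on $H_\beta$ and annihilates the others. The kernel of a nontrivial
character is a hyperplane. Thus, with norms taken in the counting measure,
\begin{equation}\label{eq:fourier}
 \sum_\beta\|\Pi_\beta(f-\bar f)\|_2^2\le4n^2\|f\|_2^2 .
\end{equation}

A \emph{flat} of a given side is a word $b$ of length $M$ together with a
coset of $H_b+H_*$. Each side has $2^Mq$ flats, each flat has $q$ points,
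and each point lies on a proportion $1/q$ of the flats of either side. Two
flats of opposite sides have exactly one common point.

\subsection{Tails that avoid a given set}\label{sec:tails}

A pair $(A,D)$ \emph{avoids} a set $W$ if $A\cap W=\varnothing$. Put
$\eps=10^{-4}$.

\begin{proposition}\label{prop:types}
There are an integer $h=\Theta(\sqrt k\,L^{9/2})$, a set $\mathcal T$ of
\emph{types} with $k^{0.502}\le|\mathcal T|\le k^{0.503}$, and for each type
$t$ a set $P_t$ with $|P_t|\le k^{0.57}$ and a family $\cP_t$ of pairs
$(A,D)$ with $A\subseteq P_t$, $D\subseteq\mathcal T$ and $|A|,|D|\le h$,
such that the following hold.
\begin{enumerate}
\item[(i)] If $(A,D)\in\cP_t$ and $(A',D')\in\cP_{t'}$, where $t=t'$ is
allowed, then $A\cap A'\ne\varnothing$ or $t'\in D$ or $t\in D'$.
\item[(ii)] If $|W|\le2k$, then the proportion of types with no pair
avoiding $W$ is at most $\eps|W|/k$.
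\end{enumerate}
\end{proposition}

The rest of this subsection proves the proposition. Let
$\mu=\lceil4\log_2Q\rceil+1=\Theta(L)$ and $\kappa=2^{\mu-1}\ge Q^4$. For a
small absolute constant $\eta>0$, define $2\mu=r_0<r_1<\cdots<r_N=M$ by
\[
 d_j=r_{j+1}-r_j=\min\bigl\{M-r_j,\ \max\{1,\lfloor\eta r_j/L^5\rfloor\}\bigr\}.
\]
As $M\le\log k$, we have $N=O(L^6)$. On each side fix a one-dimensional
subspace $U$ of $H_*$, and subspaces $U_j$ of $H_*$ of dimension
$\lfloor r_j/(2\log_2Q)\rfloor$. Then $2^{r_j/4}\le|U_j|\le2^{r_j/2}$. If
$\eta$ is small, Lemma~\ref{lem:gadget} applies with $d=d_j$ and $a=|U_j|$.
Call the resulting multiset $\Y_j$.

We create the following pairwise disjoint sets of vertices.
\begin{itemize}
\item For each point $p$, a \emph{grid} with vertices $(p,\alpha,\beta)$,
where $\alpha,\beta$ are words of length at most $r_0$.
\item For each side, each $j<N$, each word $\beta$ of length $r_j$ and each
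coset $C$ of $U_j$, a \emph{gadget} indexed by $(\beta,C)$. It has one
vertex for each member of $\Y_j$.
\item For each side, each word $\beta$ and each coset $C$ of $H_\beta+U$,
exactly $|H_\beta|$ \emph{trees} indexed by $(\beta,C)$. Each is a balanced
rooted binary tree whose leaves correspond to the flats of the opposite
side that meet $C$.
\end{itemize}
A tree has at most $Q^{n_0+1}2^M$ leaves, so each of its branches has at
most $\log k$ vertices. A flat $\Lambda$ with word $b$ \emph{owns} the
gadgets and trees of its own side whose index satisfies $\beta\preceq b$ and
$C\subseteq\Lambda$.

Given a set $W$, a flat $\Lambda$ will \emph{take} some vertices outside $W$
and \emph{blame} some opposite flats. A \emph{node} of $\Lambda$ is a pair
$(p,\beta)$ with $p\in\Lambda$. It \emph{represents} the opposite flats
through $p$ whose word extends $\beta$. The rules below also \emph{open} and
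\emph{defer} certain nodes. An open node is passed to a gadget, and a
deferred node is passed to the trees, which are more expensive but rarely
needed. We state the rules for a flat of side $0$ with word $b$. For side
$1$, exchange the two words in the grid vertices.

\begin{enumerate}
\item[(R1)] For each $p\in\Lambda$, call a word $\beta$ of length at most
$r_0$ \emph{clean} if no vertex $(p,\cdot,\beta)$ lies in $W$. For every
$\preceq$-minimal clean $\beta$, take all grid vertices $(p,\alpha,\beta)$
with $\alpha\preceq b$. Open every node $(p,\beta)$ such that $|\beta|=r_0$
and $\beta$ has no clean prefix.
\item[(R2)] For $|\beta|=r_j$ with $j<N$, let $w(p,\beta)|U_j|$ be the number
of vertices of $W$ in the opposite side's gadget $(\beta,p+U_j)$. Treat the
open nodes of this kind in order of length. If $w(p,\beta)>\kappa$, defer
the node. Otherwise take the vertices of the gadget supplied by
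Lemma~\ref{lem:gadget}(ii), and open $(p,\beta x)$ for every uncovered $x$.
Finally, blame the flats represented by open nodes with $|\beta|=M$.
\item[(R3)] In every owned gadget $(\alpha,C)$, with $|\alpha|=r_j$, take
the vertices outside $W$ whose member of $\Y_j$ contains the string $x$
determined by $\alpha x\preceq b$. If the gadget meets $W$, defer
$(p,\varnothing)$ for all $p\in C$.
\item[(R4)] Call $\beta$ \emph{blocked} at $p$ if $W$ meets all of the
opposite side's trees indexed by $(\beta,p+H_\beta+U)$. For every deferred
node $(p,\gamma)$ and every minimal unblocked $\beta\succeq\gamma$, choose one
of these trees that misses $W$, and take the whole branch ending at
$\Lambda$. Blame the flats represented by $(p,\gamma)$ but by no such
$(p,\beta)$.
\item[(R5)] In every owned tree, take from each branch its vertex outside $W$
that is nearest to the root. If the whole branch lies in $W$, blame the
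flat at its leaf.
\end{enumerate}

\begin{claim}\label{cl:meet}
Suppose that opposite flats $\Lambda,\Lambda'$ follow the rules for sets
$W,W'$, respectively. Then they take a common vertex, or one blames the
other.
\end{claim}

\begin{proof}
Let $p$ be their common point. If each flat finds a clean prefix of the
other's word at $p$, they take a common grid vertex. Otherwise one of them,
say $\Lambda$, has an open node representing the other. Consider the longest
such node $(p,\beta)$. If $|\beta|=M$, then $\Lambda'$ is blamed. If
$|\beta|<M$ and the node is not deferred, then $\Lambda$ takes, in a gadget
owned by $\Lambda'$, a vertex whose member contains the next part of the word
of $\Lambda'$. By (R3), $\Lambda'$ takes this vertex too or defers
$(p,\varnothing)$.

So we may assume that one flat defers a node representing the other. By (R4)
it blames the other flat or takes its own branch in a tree owned by the
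other flat. In the latter case (R5) gives a common vertex or a blame.
\end{proof}

The \emph{cost} of a flat is the number of vertices it takes plus the number
of flats it blames.

\begin{claim}\label{cl:cost}
Let $|W|\le2k$. The cost of $\Lambda$ is at most $O(L^7q)+e(\Lambda)$, where
$e\ge0$ and the average of $e$ over either side is $O(L^2|W|/q)$.
\end{claim}

\begin{proof}
Suppose that the grid of $p$ has $w_p$ vertices in $W$. Then there are at
most $1+2w_p$ minimal clean words at $p$, and (R1) opens at most $w_p$ nodes
there. By Lemma~\ref{lem:gadget}(ii), rules (R1) and (R2) together cost
\[
 O(Lq)+O(L^2)\sum_{p\in\Lambda}\Bigl(w_p+\sum_\beta w(p,\beta)\Bigr).
\]
Taken over all points $p$, the outer sum would be at most $|W|$. So its
average over the flats is at most $|W|/q$.

For each $j$, a flat owns $q/|U_j|$ gadgets. By Lemma~\ref{lem:gadget}(i),
rule (R3) costs $O(N\mu q)=O(L^7q)$. A flat owns $(M+1)q/Q\le q$ trees. In
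(R5), a tree with $w$ vertices in $W$ costs at most $1+3w$, and it is owned
by a proportion at most $1/q$ of the flats. Thus (R5) costs at most $q$ plus
a term with average at most $3|W|/q$.

It remains to bound (R4). Fix a side, and let $f_\gamma(p)\in[0,1]$ be the
proportion of its flats through $p$ that defer $(p,\gamma)$. At most
$|W|/\kappa$ pairs satisfy $w(p,\gamma)>\kappa$. A gadget that meets $W$
contributes at most $|U_j|2^{-r_j}\le1/\kappa$ to $\|f_\varnothing\|_1$
through (R3). Hence
\[
 \Phi:=\sum_\gamma\|f_\gamma\|_1\le2|W|/\kappa .
\]
Let $Z_\beta$ be the set of points at which $\beta$ is blocked. It is a union
of cosets of $H_\beta+U$. Each of these has $Q|H_\beta|$ points and accounts
for at least $|H_\beta|$ vertices of $W$. So $\sum_\beta|Z_\beta|\le Q|W|$.

A deferred node with $z$ blocked extensions has at most $1+2z$ minimal
unblocked extensions and causes at most $z$ blames. The average cost of
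(R4) is therefore $O(\log k)(\Phi+\Psi)/q$, where
$\Psi=\sum_{\gamma\preceq\beta}\langle f_\gamma,\mathbf1_{Z_\beta}\rangle$.
Since $\Pi_\beta$ fixes $\mathbf1_{Z_\beta}$,
\[
 \langle f_\gamma,\mathbf1_{Z_\beta}\rangle\le\bar f_\gamma|Z_\beta|
 +\|\Pi_\beta(f_\gamma-\bar f_\gamma)\|_2\,|Z_\beta|^{1/2}.
\]
Sum over $\gamma\preceq\beta$, and apply the Cauchy--Schwarz inequality,
\eqref{eq:fourier} and $\|f_\gamma\|_2^2\le\|f_\gamma\|_1$. This gives
\[
 \Psi\le\frac{\Phi}{q^2}\,Q|W|+(4n^2\Phi)^{1/2}\bigl((M+1)Q|W|\bigr)^{1/2}
 \le\frac{2|W|}{Q},
\]
because $|W|\le Qq^2$, $8n^2(M+1)\le Q$ and $\kappa\ge Q^4$. As
$Q\ge\log k$, the average cost of (R4) is $O(|W|/q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:types}]
Match the flats of side $0$ with those of side $1$ in any way, and let the
types be the matched pairs. Then $|\mathcal T|=k^{0.5025+o(1)}$. Given $t$
and $W$, let $A$ be the set of vertices taken by the two flats of $t$, and
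let $D$ be the set of types containing a flat that they blame. Let $\cP_t$
consist of all pairs $(A,D)$ that arise for some $W$ and have
$|A|,|D|\le h$. Claim~\ref{cl:meet} gives (i). By \eqref{eq:q}, both $L^7q$
and $L^2k/q$ are $O(\sqrt k\,L^{9/2})$. So Claim~\ref{cl:cost} and Markov's
inequality give (ii) when $h/(\sqrt k\,L^{9/2})$ is a large enough constant.

Finally, attach to each point $p$ its grid and all gadgets and trees whose
coset contains $p$. By \eqref{eq:sizes} these have $k^{0.055+o(1)}$ vertices
at most. A flat takes only vertices attached to its points, so we may
choose $P_t$ of size at most $k^{0.57}$.
\end{proof}

\subsection{From types to $k$ labels}\label{sec:labels}

The elements of $[k]$ are called \emph{labels}. Besides passing from types to
labels, the next proposition makes the tails rigid enough for the covering
number to be exactly $k$ later.

\begin{proposition}\label{prop:labels}
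There are positive integers $c$ and $\ell=\Theta(\sqrt k\,L^{9/2})$, a set
$V$ with $|V|\le k^2$, and a reflexive symmetric relation on $[k]$ in which
each label has at most $k^{0.71}$ \emph{mates}, with the following
properties. Each label $j$ has a set $\Gamma_j\subseteq V$, partitioned into
$\ell/c$ \emph{classes}, and a family $\cQ_j$ of pairs $(A,J)$. Here
$A\subseteq\Gamma_j$ has exactly $c$ vertices in each class,
$J\subseteq[k]\setminus\{j\}$ and $|J|\le\ell$. Moreover:
\begin{enumerate}
\item[(i)] If $i\ne j$, $(A,J)\in\cQ_i$ and $(A',J')\in\cQ_j$, then
$A\cap A'\ne\varnothing$ or $j\in J$ or $i\in J'$.
\item[(ii)] If $W\subseteq V$ and $|W|\le k$, then at most $|W|/100$ labels
have no pair avoiding $W$. For each $j$, at most $|W\setminus\Gamma_j|/100$
of these labels are not mates of $j$.
\item[(iii)] If $W\subseteq V$, $|W|\le k^{0.6}$, and $W$ has fewer than $c$
vertices in some class of $j$, then at least $k^{0.6}$ mates $i\ne j$ of $j$
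have a pair $(A,J)$ that avoids $W$ and has $j\notin J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $R=4200$ vertex-disjoint copies of the system in
Proposition~\ref{prop:types}. In each copy, split the types into
\emph{bundles} of size between $k^{0.2}$ and $2k^{0.2}$. The \emph{zone} of a
bundle consists of its sets $P_t$ and $\lceil k^{0.8}\rceil$ new
\emph{dummy} vertices; it has size at most $2k^{0.8}$. Let $V$ be the union
of all zones.

Give each label an independent uniform type in each copy, and thereby a
zone in each copy. Let $\Gamma_j$ be the union of the $R$ zones of $j$. Two
labels are mates if they have the same zone in some copy. W.h.p.\ every type
of every copy is used between $k/(2|\mathcal T|)$ and $2k/|\mathcal T|$ times.
Then every zone belongs to between $k^{0.69}$ and $k^{0.7}$ labels.

\smallskip\noindent\emph{Raw pairs.}
To form a \emph{raw pair} $(A,J)$ of $j$, choose at least $R-100$ copies, and
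in each chosen copy $\rho$ a pair $(A_\rho,D_\rho)$ of the type of $j$. Put
$A=\bigcup A_\rho$. Let $J$ consist of the labels $i\ne j$ whose type lies in
$D_\rho$ for at least $2000$ chosen copies. Any two raw pairs use at least
$4000$ common copies, so raw pairs satisfy the alternative in (i). For fixed
sets $D_\rho$, a given label qualifies with probability at most
$2^R(h/|\mathcal T|)^{2000}\le k^{-3}$. There are at most $k^{Rh}$ choices of
the sets $D_\rho$, and at most $k^{Rh}$ choices of $Rh$ labels. So w.h.p.\
every raw pair has $|J|\le Rh$.

\smallskip\noindent\emph{Avoiding $\Gamma_j$.}
Within one copy, let $\phi(W)$ be $k$ times the proportion of types with no
pair avoiding $W$. For each zone $\Gamma$, choose $\Gamma^*\supseteq\Gamma$ of
size at most $2k$ that maximizes $\phi(\Gamma^*)-2\eps|\Gamma^*|$. Since
$\phi(\Gamma^*)\le\eps|\Gamma^*|$, we get $|\Gamma^*|\le2|\Gamma|$. By
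maximality,
\begin{equation}\label{eq:closure}
 \phi(\Gamma^*\cup E)-\phi(\Gamma^*)\le2\eps|E|\qquad\text{for }|E|\le k.
\end{equation}
Call a type \emph{exceptional} for $\Gamma$ if it has no pair avoiding
$\Gamma^*$. The proportion of such types is at most $k^{-0.2}$. Hence
w.h.p., for all $i\ne j$, the type of $i$ is exceptional for the zone of $j$
in at most $100$ copies. Fix an assignment of types with all the properties
above.

Put $\Gamma_0=\varnothing$, and let $0$ have no mates. Let $0\le j\le k$ and
$E\subseteq V$ with $|E|\le k$. Omit the exceptional copies, and apply
\eqref{eq:closure} to the part of $E$ in each copy; for $j=0$ use
Proposition~\ref{prop:types}(ii) instead. We find that all but $4\eps|E|$
labels $i\ne j$ have a raw pair avoiding $\Gamma_j\cup E$. Fix one for each
such triple $(i,j,E)$.

\smallskip\noindent\emph{Classes.}
Let $g=\lceil h/k^{0.1}\rceil$, $c=4\lceil k^{0.1}\rceil$ and
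$\ell=Rgc\ge Rh$. Each label splits each of its zones into $g$ classes, with
all vertices placed independently and uniformly. W.h.p.\ every class has at
most $h$ vertices, and two classes of different labels share at most $c/2$
vertices. Call $i$ \emph{ready} for $W$ if every class of $i$ has at least
$c$ vertices outside $W$, and $i$ has a raw pair avoiding $W$ with at most
$c/2$ vertices in each class.

Fix $(j,E)$ as above, with $|E|=e$. Discard the mates of $j$, the labels
without a fixed raw pair, and the at most $2ek^{-0.1}$ labels having a zone
with half or more of its dummies in $E$. The dummies of the remaining labels
lie outside $\Gamma_j$. So each of these labels fails to be ready for
$\Gamma_j\cup E$ with probability at most $\exp(-k^{0.09})$, independently of
the others. Now
\[
 \sum_{e\le k}k^{2e+2}\bigl(k\exp(-k^{0.09})\bigr)^{\lfloor e/200\rfloor+1}=o(1).
\]
Thus we can fix the classes so that, for every $(j,E)$, all but $|E|/100$
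non-mates of $j$ are ready for $\Gamma_j\cup E$.

\smallskip\noindent\emph{The families $\cQ_i$.}
Take a raw pair $(A_0,J_0)$ of $i$, and a set $A$ with
$A_0\subseteq A\subseteq\Gamma_i$ that has exactly $c$ vertices in each class
of $i$. Obtain $J$ from $J_0$ by removing every label $j$ that has a class
$K$ with $|K\setminus A|<c$. Let $\cQ_i$ consist of all resulting pairs
$(A,J)$. If $j$ is removed, then $A$ meets $A'$ for every $(A',J')\in\cQ_j$.
So (i) holds. A label that is ready for $W$ has a pair avoiding $W$, which
gives (ii).

For (iii), let $K$ be a class of $j$ with $|K\cap W|<c$. The zone of $j$
containing $K$ belongs to at least $k^{0.6}$ labels $i\ne j$ that are ready
for $W$. For each of them, $A_0\cup(K\setminus W)$ has at most $c$ vertices in
each class of $i$. Extend it to a suitable $A$ disjoint from $W$. Then
$j\notin J$.
\end{proof}

\subsection{A random intersecting $k$-graph $\G$}\label{sec:G}

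Each label will receive pairwise disjoint \emph{slots}, and its edges will
have one vertex in each slot. Every slot contains the block of a partner
label. This develops the use of partners in \cite{FWYZ}.

Let $s=8000\ell$. Choose at random a set $S$ of $1000s$ labels, and four
disjoint $s$-sets $S_{ab}\subseteq S$, where $a,b\in\{1,2\}$. Put
$I_2=S_{21}\cup S_{22}$ and $I_1=[k]\setminus I_2$, so that
$S_{ab}\subseteq I_a$. W.h.p.\ every label has $o(s)$ mates in $S$. Join each
pair of non-mates that meets $S$ by an arc with probability $1/10$, with a
uniformly random direction, all choices being independent. Let $N(j)$ and
$N^-(j)$ be the out- and in-neighborhoods of $j$. They are disjoint, and
$N(j)\subseteq S$ if $j\notin S$. W.h.p., for all $i\ne j$ and all $a,b$,
\begin{equation}\label{eq:digraph}
 |N(j)|\le k/15,\qquad|N^-(j)|\ge10s,\qquad
 |N(j)\cap N^-(i)\cap S_{ab}|\ge8\ell .
\end{equation}
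Fix such a digraph. Take pairwise disjoint blocks $B_j$ outside $V$ with
\[
 |B_j|=k-\ell-|N(j)|\ge0.9k .
\]
Then
\begin{equation}\label{eq:product}
 |B_1|\cdots|B_k|\ge k^k\Bigl(1-\frac{\ell+|S|}{k}\Bigr)^k0.9^{|S|}
 =k^ke^{-O(\ell)}.
\end{equation}

For each $j$ and each $i\in I_b\setminus(N(j)\cup\{j\})$, fix $8\ell$ labels
in $N(j)\cap N^-(i)\cap S_{ab}$ for each $a\in\{1,2\}$. Map these $16\ell$
labels into $B_i$ by a uniformly random injection, independently for
different $(j,i)$. Let $X^1_{j,i}$ and $X^2_{j,i}$ be the images of the two
groups, and let $X_{j,i}$ be their union. The preimage of a vertex of
$X_{j,i}$ is its \emph{relay}. For $i\in N(j)\cup\{j\}$ we put
$X_{j,i}=\varnothing$ and leave $X^a_{j,i}$ undefined.

For $p\in N(j)$, the \emph{slot} $\Sigma(j,p)$ consists of $B_p$ and the
vertices of $\bigcup_iX_{j,i}$ with relay $p$. The slots of $j$ are pairwise
disjoint and miss $B_j\cup V$. Moreover, for each slot there is a
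$b\in\{1,2\}$ such that
\begin{equation}\label{eq:slot}
 \text{the vertices of $\Sigma(j,p)\setminus B_p$ lie in distinct blocks
 $B_i$ with $i\in N(p)\cap I_b$.}
\end{equation}

\begin{definition}
Let $\G_p$ consist of all sets $F=B_p\cup A\cup T$ such that
$(A,J)\in\cQ_p$ for some $J$, the set $T$ is formed by one vertex from each
slot of $p$, and for every $i\in J$ the set $F$ meets $B_i$ or contains a
slot of $i$. Put $\G=\G_1\cup\cdots\cup\G_k$.
\end{definition}

Every such $F$ has size $k$. It meets every member of $\G_i$ for
$i\in J\cup\{p\}$. By Proposition~\ref{prop:labels}(i), $\G$ is intersecting.

For each $W_0\subseteq V$ and each label with a pair avoiding $W_0$, we fix
one such pair before exposing the injections, and call it the \emph{chosen}
pair.

\begin{lemma}\label{lem:injections}
W.h.p.\ the injections have the following properties.
\begin{enumerate}
\item[(i)] Let $i,j\in[k]$ and $Y\subseteq B_i$ with $|Y|\le k/2$. At most
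$|Y|/100$ labels $p\ne j$ have a set $X^a_{p,i}$ with fewer than $2\ell$
vertices outside $Y\cup X_{j,i}$.
\item[(ii)] Let $U\subseteq B_j$ and $W_0\subseteq V$ with $|U|\ge\ell$ and
$|W_0|\le5|U|$. Consider the labels $p$ with $X_{p,j}\ne\varnothing$ that
have a chosen pair $(A,J)$ for $W_0$. For all but $k/10$ of them,
$X_{p,j}\cap U$ contains a vertex whose relay is not in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), condition on $X_{j,i}$. As $|Y\cup X_{j,i}|\le0.56|B_i|$, each
$p\ne j$ fails with probability at most $e^{-\ell/4}$, independently. The
total failure probability is at most
$\sum_{y\le k}k^{y+2}(ke^{-\ell/4})^{\lfloor y/100\rfloor+1}=o(1)$.

For (ii), let $u=|U|$. At least $15\ell$ relays lie outside $J$. So each $p$
fails with probability at most $e^{-15u\ell/k}$, independently, and more than
$k/10$ labels fail with probability at most $2^ke^{-u\ell}$. There are
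$k^{O(u)}$ choices of $(j,U,W_0)$. Since $u\ell\ge\ell^2$ and
$\ell^2/k\to\infty$, the union bound applies.
\end{proof}

\subsection{The covering number of $\G$}\label{sec:tau}

Fix injections as in Lemma~\ref{lem:injections}, and a set
$W\subseteq V\cup B_1\cup\cdots\cup B_k$ with $|W|<k$. We look for an edge
that misses $W$. Put $w_i=|W\cap B_i|$. Call $i$ \emph{heavy} if $w_i>k/2$,
and \emph{light} otherwise. At most one label is heavy. Define
\[
 x(W)=|W\cap V|+\sum_{i\text{ light}}\max\{w_i-1,0\}.
\]
Call $p$ \emph{usable} if $w_p=0$, if $p$ has a pair avoiding $W\cap V$, and
if each set $X^a_{p,i}$ with $i$ light has at least $2\ell$ vertices outside
$W$. By Proposition~\ref{prop:labels}(ii), and by
Lemma~\ref{lem:injections}(i) with $j=i$,
\begin{equation}\label{eq:usable}
 \text{at most $x(W)/50$ labels $p$ with $w_p=0$ are not usable.}
\end{equation}

\begin{claim}\label{cl:edge}
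Let $p$ be usable, and let $(A,J)\in\cQ_p$ avoid $W$. Then some edge of $\G_p$
misses $W$, provided that no label is heavy or the heavy label $j$ satisfies
one of the following:
\begin{enumerate}
\item[(a)] $p\in N(j)$ and $\Sigma(j,p)\cap W=\varnothing$;
\item[(b)] $j\in N(p)$ and $B_j\not\subseteq W$;
\item[(c)] some vertex of $X_{p,j}\setminus W$ has its relay outside $J$;
\item[(d)] $j\notin N(p)\cup J$.
\end{enumerate}
\end{claim}

\begin{proof}
We build the set $T$. In case (a), start with $\Sigma(j,p)\setminus B_p$ and
put $a=3-b$, where $b$ is as in \eqref{eq:slot}. The slots of $p$ filled so
far have their labels outside $I_a$. In case (c), start with the given
vertex and put $a=1$. Otherwise start with the empty set and put $a=1$.

For each light $i\in J\setminus N(p)$ in turn, add a vertex of
$X^a_{p,i}\setminus W$ whose relay is outside $J$ and whose slot is still
unfilled. There are at least $2\ell$ candidates, with distinct relays in
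$I_a$, and at most $|J|+1<2\ell$ of them are excluded. Fill each remaining
slot $\Sigma(p,i)$ with a vertex of $B_i\setminus W$. This is possible because
a heavy label lies in $N(p)$ only in case (b). Now $B_p\cup A\cup T$ misses
$W$ and meets $B_i$ for every $i\in J$, except perhaps for $i=j$ in case (a).
In that case it contains a slot of $j$. So it belongs to $\G_p$.
\end{proof}

\begin{proposition}\label{prop:tau}
Some edge of $\G$ misses $W$.
\end{proposition}

\begin{proof}
If no label is heavy, then $|W|<k$ implies that more than $x(W)$ labels have
$w_p=0$. By \eqref{eq:usable} one of them is usable, and
Claim~\ref{cl:edge} applies.

Now let $j$ be heavy. Put $U=B_j\setminus W$ and $u=|U|$. Mark one vertex of
$W$ in each slot of $j$ that meets $W$, and let $z$ be the number of the
other slots. In each class $K$ of $j$ mark $\min\{c,|K\cap W|\}$ vertices of
$W$, say $\ell-\delta$ in total. Let $E$ be the set of unmarked vertices of
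$W\setminus B_j$. Then $|W|=k-u-z-\delta+|E|$, so
\begin{equation}\label{eq:E}
 |E|<u+z+\delta .
\end{equation}

Consider the $z$ labels $p\in N(j)$ with $\Sigma(j,p)\cap W=\varnothing$. They
have $w_p=0$ and are not mates of $j$. We have
$(W\cap V)\setminus\Gamma_j\subseteq E$, and
$|(W\cap B_i)\setminus X_{j,i}|\le|E\cap B_i|+1$ for light $i$. By
Proposition~\ref{prop:labels}(ii) and Lemma~\ref{lem:injections}(i), at most
\[
 \frac{|E\cap V|}{100}+\sum_{i\ne j}
 \Bigl\lfloor\frac{|E\cap B_i|+1}{100}\Bigr\rfloor\le\frac{|E|}{50}
\]
of them are not usable. If $z>|E|/50$, we are done by
Claim~\ref{cl:edge}(a). Otherwise \eqref{eq:E} gives
\begin{equation}\label{eq:E2}
 |E|<2(u+\delta).
\end{equation}

Suppose that $u\ge\ell$. Then $|W\cap V|\le\ell+|E|\le5u$. At most $k/2+1$
blocks meet $W$, so by \eqref{eq:usable} at least $k/3$ labels are usable.
Apply Lemma~\ref{lem:injections}(ii) with $W_0=W\cap V$. Some usable label,
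with its chosen pair, satisfies (b) or (c).

Suppose that $u<\ell$. Apart from at most one vertex in each $B_p$ with
$p\in N(j)$, the set $W\setminus B_j$ has at most $4s+\ell+|E|\le5s$ vertices,
since there are at most $4s$ relays. Hence $x(W)\le5s$, and at most $6s$
labels outside $N(j)\cup\{j\}$ are not usable. If $u\ge1$, then by
\eqref{eq:digraph} some $p\in N^-(j)$ is usable, and (b) holds. If $u=0$,
then $\delta\ge1$ by \eqref{eq:E2}. Proposition~\ref{prop:labels}(iii) now
gives more than $6s$ mates of $j$ with a pair that avoids $W$ and has
$j\notin J$. No arc joins two mates. So one of these labels is usable and
satisfies (d).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
The $k$-graph $\G$ is intersecting, and each of its edges contains a block.
Proposition~\ref{prop:tau} gives $\tau(\G)=k$. The estimate for the block
sizes is \eqref{eq:product}.
\end{proof}

\section{The upper bound}

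A random set $T$ is \emph{$R$-spread} if $\Pr(Y\subseteq T)\le R^{-|Y|}$ for
every set $Y$. Spread sets were first applied to this problem by
Zakharov~\cite{Z}. We use the following form of the spread lemma of Alweiss,
Lovett, Wu and Zhang~\cite{ALWZ}.

\begin{lemma}[Frankston--Kahn--Narayanan--Park \cite{FKNP}]\label{lem:spread}
There is an absolute constant $C_1$ with the following property. Let $T$ be
an $R$-spread random subset of a finite set, with $|T|\le h$, where $h\ge2$.
Let $Z$ contain each element independently with probability
$p\ge C_1(\log h)/R$. Then, with probability at least $1/2$, $Z$ contains a
set in the support of $T$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:upper} assuming Theorem~\ref{thm:structure}}

Let $\ell=\lfloor\sqrt{kL}/40\rfloor$ and $h=6\ell$, so that $h^2\le kL/32$.
It suffices to show that $m(k)\le k^ke^{-\ell/2}$. Suppose not, and take $\A$
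from Theorem~\ref{thm:structure}. Each edge of $\A$ is the disjoint union of
a block and a tail of size at most $h$.

\smallskip\noindent\emph{A random edge.}
Give each vertex $x$ of $\A$ an independent capacity $c_x$, geometrically
distributed on $\{1,2,\ldots\}$ with mean $h$. We select
$n=\lfloor k/10\rfloor$ edges one at a time. A vertex $x$ is
\emph{exhausted} once it has appeared in $c_x$ selected tails. At each step
we forbid one vertex from each block used so far. We also forbid all
exhausted vertices, provided that there are at most $k/5$ of them. The next
edge is the first one, in a fixed order of $\A$, with no forbidden vertex.
It exists because $\tau(\A)>k/2$.

Each appearance of an unexhausted vertex exhausts it with probability $1/h$,
regardless of the past, and there are at most $nh$ appearances. So with
probability at least $1-e^{-k/30}$ at most $k/5$ vertices are ever
exhausted. In that case every $x$ lies in at most $c_x$ selected tails. Let
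$\mathbf B$ and $\mathbf A$ be the block and the tail of a uniformly random
selected edge. Probabilities involving them include the choice of the
capacities.

\smallskip\noindent\emph{A kernel.}
Call a block $B$ \emph{popular} if
$\Pr(\mathbf A\cap B\ne\varnothing)>10h/k$. The blocks are disjoint, so at
most $k/10$ of them are popular. Take $t=\lfloor k/(3h)\rfloor\ge k/(4h)$
independent copies of $\mathbf A$, each with its own capacities. Since
$th+k/10<k/2$, some edge of $\A$ misses all these copies and has an unpopular
block. Choose the first such edge. Some fixed unpopular block $B$ is its
block with probability at least $1/(2k)$. Let $A'$ be its tail, conditioned
on this event, and put $\nu(K)=\Pr(K\subseteq A')$. For every set $K$,
\begin{equation}\label{eq:sample}
 \Pr(\mathbf A\cap K=\varnothing)^t\ge\nu(K)/(2k).
\end{equation}

We extract kernels as in the spread approximation method \cite{KZ}, but at
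many scales. For $1\le i\le\lceil L\rceil$ let $R_i=(\log k)^{5\cdot2^i}$, and
note that $R_i=k^{o(1)}$. Put $K_0=\varnothing$, and let $K_i$ maximize
$\nu(K)R_i^{|K|}$ over all $K\supseteq K_{i-1}$. With
$u_i=|K_i\setminus K_{i-1}|$ we have $\nu(K_i)\ge\nu(K_{i-1})R_i^{-u_i}$ and
$\sum u_i\le h$. Therefore
\[
 \sum_i\frac{\log(1/\nu(K_i))}{\log R_i}\le\sum_i\sum_{j\le i}2^{j-i}u_j\le2h .
\]
So for some $i$, the set $K=K_i$ and the number $R=R_i$ satisfy
$\nu(K)\ge R^{-2h/L}$. As $2h/(Lt)\le1/4$, inequality \eqref{eq:sample} gives
\begin{equation}\label{eq:miss}
 \Pr(\mathbf A\cap K=\varnothing)\ge\tfrac12R^{-1/4}.
\end{equation}
By the choice of $K_i$, the set $A'\setminus K$ conditioned on
$K\subseteq A'$ is $R$-spread.

\smallskip\noindent\emph{The contradiction.}
Consider one run of the selection. The set $Z=\{x:c_x\le hR^{-1/2}\}$
contains each vertex independently with probability at least
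$\frac12R^{-1/2}\ge C_1\lceil\log_2k\rceil(\log h)/R$. Apply
Lemma~\ref{lem:spread} to $\lceil\log_2k\rceil$ independent random sets whose
union lies in $Z$. With probability at least $1-1/k$, there is an edge
$B\cup A''\in\A$ with tail $A''\subseteq K\cup Z$.

Fix capacities for which this edge exists and no capacity is exceeded. The
edges $\mathbf B\cup\mathbf A$ and $B\cup A''$ intersect. The selected blocks
are distinct, so $\mathbf B$ meets $B\cup A''$ with probability at most
$(h+1)/n$. The tail $\mathbf A$ meets $A''\setminus K\subseteq Z$ with
probability at most $h^2R^{-1/2}/n$. In all other cases $\mathbf A$ meets $B$
or $K$. Averaging over the capacities and recalling that $B$ is unpopular,
we get
\begin{align*}
 \Pr(\mathbf A\cap K=\varnothing)
 &\le e^{-k/30}+\frac1k+\frac{10h}k+\frac{h+1}n+\frac{h^2R^{-1/2}}n\\
 &\le k^{-1/2+o(1)}+O(L)R^{-1/2}.
\end{align*}
Since $(\log k)^{10}\le R\le k^{o(1)}$, this contradicts \eqref{eq:miss}. \qed

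\subsection{Disjoint blocks in a large family}

We now prove Theorem~\ref{thm:structure}. Let $\lambda=k-\ell$, and choose
$S$ to maximize $|\F(S)|\lambda^{|S|}$. By Theorem~\ref{thm:EL},
\[
 k^ke^{-\ell/2}<|\F(S)|\lambda^{|S|}\le k^ke^{-\ell|S|/k},
\]
so $|S|<k/2$. Thus $\A=\{F\in\F:F\cap S=\varnothing\}$ has $\tau(\A)>k/2$. A
uniformly random $T\in\F(S)$ is $\lambda$-spread and always covers $\A$. In
particular, for $F\in\A$,
\begin{equation}\label{eq:twice}
 \Pr(|T\cap F|\ge2)\le\E|T\cap F|-1\le\ell/\lambda .
\end{equation}

The first step follows \cite{Fr,Z}. If two edges of $\A$ share $a$ vertices,
then $1\le a/\lambda+(k-a)^2/\lambda^2$, because $T$ meets both. Hence
$a(k-a)\le2k\ell$, so $a\le3\ell$ or $a\ge k-3\ell$. Sharing at least
$k-3\ell$ vertices is therefore an equivalence relation on $\A$. Call its
classes \emph{clusters}, and fix one \emph{representative} edge in each.

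\begin{claim}\label{cl:core}
The edges of a cluster have at least $k-3\ell$ common vertices.
\end{claim}

\begin{proof}
Let $F$ be the representative, and suppose that $u$ of its vertices are
missed by some edge of the cluster. If $x\in F\setminus F'$ for such an edge
$F'$ and $T\cap F=\{x\}$, then $T$ meets $F'\setminus F$. So
$\Pr(T\cap F=\{x\})\le3\ell/\lambda^2$. By \eqref{eq:twice},
$1-\ell/\lambda\le(k-u)/\lambda+3\ell u/\lambda^2$, which gives $u\le3\ell$.
\end{proof}

For a sequence $F_1,\ldots,F_n$ of edges of $\A$, put
$O_i=F_i\cap(F_1\cup\cdots\cup F_{i-1})$. Call the sequence \emph{good} if
$|O_i|\le k/10$ for all $i$. The next proof uses a random order, in the
manner of Radhakrishnan's proof of Bregman's theorem~\cite{R}.

\begin{claim}\label{cl:good}
Every good sequence satisfies $\sum_i|O_i|\le3n\ell$.
\end{claim}

\begin{proof}
Fix a linear order of the vertices, and go through $i=1,\ldots,n$. Step $i$
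is \emph{active} if $F_i$ contains no vertex recorded earlier. At an active
step, record the first vertex of $T\cap F_i$, and cross out the vertices of
$F_i$ that precede it. Let $e_i$ be the number of vertices of $F_i$ crossed
out before step $i$ if this step is active, and let $e_i=0$ otherwise.

The earlier part of the record determines whether step $i$ is active, and
which vertices have been crossed out. These vertices lie outside $T$, so
there are at most $k-e_i$ possibilities for the next entry. Hence the
products $\prod_{i\text{ active}}(k-e_i)^{-1}$ have sum at most $1$ over all
records that occur. A record of length $r$ has probability at most
$\lambda^{-r}$. It follows that
$\E\prod_{i\text{ active}}\lambda/(k-e_i)\le1$. By Jensen's inequality and
$\log(\lambda/(k-e_i))\ge(e_i-\ell)/\lambda$, we get $\sum_i\E e_i\le n\ell$.

Now choose the order uniformly, independently of $T$. Let $y\in O_i$, say
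$y\in F_g$ with $g<i$. By \eqref{eq:twice}, with probability at least
$1-(k/5+\ell)/\lambda>2/3$ the set $T$ misses $O_g\cup O_i$ and meets $F_g$
exactly once. Then steps $g$ and $i$ are active and $y\notin T$, so $y$ is
crossed out at step $g$ with probability $1/2$. Thus $\E e_i\ge|O_i|/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We claim that every set of representatives has a good ordering. Take a
minimal counterexample, with $n$ members and union $X$. Each member shares
more than $k/10$ vertices with the union of the others, as otherwise it
could be placed last. So $nk-|X|\ge nk/20$. Claim~\ref{cl:good}, applied to
$n-1$ of the members, gives $nk-|X|\le3n\ell+k$. Hence $n\le21$. But then
each member shares at most $60\ell<k/10$ vertices with the others, a
contradiction.

By Claim~\ref{cl:good}, any $n$ representatives therefore cover at least
$n(k-3\ell)$ vertices. By Hall's theorem, the representatives have pairwise
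disjoint subsets of size $k-3\ell$. Intersect each subset with the common
part of its cluster. By Claim~\ref{cl:core}, this yields disjoint blocks of
size at least $k-6\ell$, and every edge of $\A$ contains one of them. The set
$T$ meets each block with probability at least $1-6\ell/\lambda\ge1/2$. Since
$|T|\le k$, there are at most $2k$ blocks.
\end{proof}

\section{Concluding remarks}

We have not determined the exact order of $\log(k^k/m(k))$. The exponents in
Theorems~\ref{thm:lower} and~\ref{thm:upper} still differ by a factor of
order $(\log\log k)^4$. The exponent of our construction is
$\sqrt{k\cdot L^7\cdot L^2}$, and both powers of $L$ are governed by
Lemma~\ref{lem:gadget}: the first comes from the number of stages and the
degree bound, and the second from the number of uncovered points. A more
economical hypergraph in that lemma would improve Theorem~\ref{thm:lower}.
It would be interesting to know whether
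$m(k)=k^k\exp(-\Theta(\sqrt{k\log\log k}))$.

\begin{thebibliography}{99}
\small
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for
the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{AR} A. Arman and T. Retter, An upper bound for the size of a
$k$-uniform intersecting family with covering number $k$, \emph{J. Combin.
Theory Ser. A} 147 (2017), 18--26.
\bibitem{Ball} K. Ball, Cube slicing in $\mathbb R^n$, \emph{Proc. Amer. Math.
Soc.} 97 (1986), 465--473.
\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, A simple
proof of the restricted isometry property for random matrices,
\emph{Constr. Approx.} 28 (2008), 253--263.
\bibitem{EL} P. Erd\H{o}s and L. Lov\'asz, Problems and results on
3-chromatic hypergraphs and some related questions, in: \emph{Infinite and
Finite Sets}, North-Holland, 1975, 609--627.
\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova,
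R. Rubinfeld and A. Samorodnitsky, Monotonicity testing over general poset
domains, in: \emph{Proc. 34th STOC}, 2002, 474--483.
\bibitem{Fr} P. Frankl, A near-exponential improvement of a bound of
Erd\H{o}s and Lov\'asz on maximal intersecting families, \emph{Combin.
Probab. Comput.} 28 (2019), 733--739.
\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, Covers in uniform
intersecting families and a counterexample to a conjecture of Lov\'asz,
\emph{J. Combin. Theory Ser. A} 74 (1996), 33--42.
\bibitem{FWYZ} P. Frankl, J. Wang, Y. Yang and Y. Zhang, The maximum size of
intersecting $k$-graphs with covering number $k$, arXiv:2610.37315 (2026).
\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds
versus fractional expectation-thresholds, \emph{Ann. of Math.} 194 (2021),
475--495.
\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of
bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
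\bibitem{Ingham} A. E. Ingham, On the difference between consecutive primes,
\emph{Quart. J. Math.} 8 (1937), 255--266.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for
forbidden intersections problems, \emph{Adv. Math.} 445 (2024), 109653.
\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon},
Amer. Math. Soc., 2001.
\bibitem{R} J. Radhakrishnan, An entropy proof of Bregman's theorem,
\emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.
\bibitem{T} Zs. Tuza, Inequalities for minimal covering sets in set systems
of given rank, \emph{Discrete Appl. Math.} 51 (1994), 187--195.
\bibitem{Z} D. Zakharov, On the size of maximal intersecting families,
\emph{Combin. Probab. Comput.} 33 (2024), 32--49.
\end{thebibliography}

\end{document}
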